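\documentclass[notitlepage]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\makeatletter\let\c@equation\c@prop\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\Cb}{\boldsymbol{C}}
\newcommand{\lamb}{\boldsymbol{\lambda}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Bip}{Bip}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{Sorting signed words and the generalized descent algebra of hyperoctahedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Consider a finite Coxeter system $(W,S)$ with length function $\ell$. To a set $I$ of reflections, attach the subgroup $W_I=\langle I\rangle$, the set
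$$X_I=\{w\in W~|~\ell(wr)>\ell(w)\text{ for all } r\in I\}$$
and the sum $x_I\in\ZM W$ of the elements of $X_I$. Solomon \cite{solomon} proved that the $x_I$ with $I\subset S$ span a subalgebra of $\ZM W$, on which $x_I\mapsto\Ind_{W_I}^W1$ is multiplicative. In general this map does not reach the whole character ring $\ZM\Irr W$.

For the group $W_n$ of type $C_n$, Bonnaf\'e and Hohlweg obtained a surjective map by allowing more reflections. Let $s_1,\dots,s_{n-1}$ be the adjacent transpositions and $t_1,\dots,t_n$ the sign changes, so that $S=\{t_1,s_1,\dots,s_{n-1}\}$. Put $S'_n=S\cup\{t_1,\dots,t_n\}$ and $\PC_0(S_n')=\{I\subset S'_n~|~W_I\cap S'_n=I\}$. Write $I\equiv I'$ when $W_I$ and $W_{I'}$ are conjugate. The purpose of this note is to give a short and elementary proof of their result \cite{BH}.

\bigskip

\noindent{\bf Theorem.}
{\it The elements $x_I$, $I\in\PC_0(S'_n)$, form a $\ZM$-basis of a subalgebra $\Sigma'(W_n)$ of $\ZM W_n$. The rule $x_I\mapsto\Ind_{W_I}^{W_n}1$ defines a surjective morphism of algebras $\theta_n:\Sigma'(W_n)\to\ZM\Irr W_n$. Its kernel is spanned by the differences $x_I-x_{I'}$ with $I\equiv I'$, and $\QM\otimes\Ker\theta_n$ is the radical of $\QM\otimes\Sigma'(W_n)$.}

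\bigskip

In \S\ref{main} we prove it in the more general form of \cite[Theorem 3.7]{BH}, where $W_n$ is replaced by any of the subgroups $W_I$.

The idea is as follows. Take a finite set $F$ of words in non-zero integers, stable under permutation of the letters. Sorting its words gives an element $x(F)$ of $\ZM W_n$. Viewing its words as tensors gives a character $\chi(F)$ of $W_n$. If two such sets are merged letter by letter, both invariants get multiplied (Lemma \ref{product}). The pairs $(x(F),\chi(F))$ span the graph of $\theta_n$, which is therefore a ring. This one observation shows that $\Sigma'(W_n)$ is an algebra and that $\theta_n$ is multiplicative. Surjectivity comes from a triangular determinant.

The proof in \cite{BH} rests on a study of double cosets, a special decomposition of one of the sets $X_I$, and an induction on the order of the group. It also takes as inputs Mackey's formula, Solomon's theorem in type $A$ and the classification of the irreducible characters. None of these is needed here. Apart from general character theory, we quote only the two textbook facts recalled in \S\ref{group}.

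The algebra $\Sigma'(W_n)$ is due to Mantaci and Reutenauer \cite{MR}. Our auxiliary elements $\tilde x_C$, and a matrix rule for their products, go back to them (see also \cite[\S2.2]{pang}). Short proofs that it is an algebra are given in \cite{BH2,hsiao,petersen}, but they do not construct $\theta_n$. Baumann and Hohlweg \cite{baumann} construct an analogous surjection for wreath products with abelian base group, by means of bialgebras and Specht's theory. The sorting half of Lemma \ref{product} is the principle of radix sort. It is the mechanism behind Gessel's bipartite $P$-partitions \cite{gessel}, the composition of shuffles with or without flips \cite{BD,DFH}, and the products of coloured alphabets of Novelli and Thibon \cite{NT}. Our contribution is to let the same sets of words carry the characters, so that no structure constant has to be computed on either side. The determinant argument is a signed version of a known one for symmetric groups \cite{SS,olsson}. The two short final steps, on the kernel and the radical, follow \cite{BH}.

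The last section works out an example in $\Sigma'(W_2)$.

\section{Reflection subgroups and their permutation characters}

\subsection{The hyperoctahedral group}\label{group}
Fix $n\ge1$. We write $\bar\imath=-i$, $[1,n]=\{1,\dots,n\}$ and $I_n=\{\pm1,\dots,\pm n\}$, with the usual order. The group $W_n$ consists of the permutations $w$ of $I_n$ such that $w(-i)=-w(i)$. Those which preserve $[1,n]$ form the symmetric group $\SG_n$, also denoted by $W_{\bar n}$. The element $s_i\in\SG_n$ exchanges $i$ and $i+1$, and $t_j$ exchanges $j$ and $\bar\jmath$. We use two standard facts.

First, for a positive root $\alpha$ one has $\ell(ws_\alpha)>\ell(w)$ if and only if $w(\alpha)$ is positive \cite[\S5.7]{humphreys}. For the roots $e_{i+1}-e_i$ and $2e_j$ this reads
\begin{equation}\label{ascent}
\ell(ws_i)>\ell(w)\Leftrightarrow w(i)<w(i+1),\qquad
\ell(wt_j)>\ell(w)\Leftrightarrow w(j)>0 .
\end{equation}

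The second fact concerns conjugacy classes. Let $\Bip(n)$ be the set of multisets $\lambda$ of non-zero integers (the {\it parts}) whose absolute values add up to $n$. Let $m_c(\lambda)$ be the multiplicity of $c$ in $\lambda$. An element $w\in W_n$ induces the permutation $|w|:i\mapsto|w(i)|$ of $[1,n]$. If $Z$ is a cycle of $|w|$ of length $k$, then $Z\cup-Z$ consists either of one $w$-orbit or of two opposite $w$-orbits. Give $Z$ the {\it label} $k$ in the first case and $-k$ in the second. The multiset of labels is the {\it type} of $w$. Types parametrize the conjugacy classes of $W_n$ by $\Bip(n)$, and an element of type $\lambda$ has a centralizer of order
$$z_\lambda=\prod_c(2|c|)^{m_c(\lambda)}\,m_c(\lambda)!$$
(see \cite[I, Appendix B]{macdonald}).

\subsection{Signed compositions}\label{compositions}
Let $C=(c_1,\dots,c_r)$ be a {\it signed composition} of $n$, that is, an ordering of the parts of some $\lamb(C)\in\Bip(n)$. Cut $[1,n]$ into consecutive intervals $J_1,\dots,J_r$ of sizes $|c_1|,\dots,|c_r|$. These are the {\it blocks} of $C$, and $J_k$ is given the sign of $c_k$. Put $B_k=J_k\cup-J_k$ if $c_k>0$ and $B_k=J_k$ if $c_k<0$. The stabilizer of $(B_1,\dots,B_r)$ in $W_n$ is
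$$W_C\simeq W_{c_1}\times\dots\times W_{c_r}.$$

The set $S'_C=W_C\cap S'_n$ consists of the $s_i$ with $i$ and $i+1$ in the same block, and of the $t_j$ with $j$ in a positive block. It generates $W_C$, so it belongs to $\PC_0(S'_n)$. Conversely, let $I\in\PC_0(S'_n)$, and cut $[1,n]$ after each $i$ such that $s_i\notin I$. Since $s_it_is_i=t_{i+1}$, on each resulting interval $I$ contains all the $t_j$ or none. Hence $C\mapsto S'_C$ is a bijection onto $\PC_0(S'_n)$, and we index everything by $C$ from now on. By \eqref{ascent},
$$X_C=\{w\in W_n~|~w\text{ is increasing on each block, and positive on each positive block}\}.$$

If $\lamb(C)=\lamb(C')$, then translating the blocks of $C$ onto the corresponding blocks of $C'$ conjugates $S'_C$ to $S'_{C'}$. So $\varphi_C=\Ind_{W_C}^{W_n}1$ depends only on $\lambda=\lamb(C)$, and we also call it $\varphi_\lambda$.

\subsection{A basis of the character ring}
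The next statement is classical (compare \cite{GK}). We prove it without constructing any irreducible character.

\begin{prop}\label{basis}
The $\varphi_\lambda$, $\lambda\in\Bip(n)$, form a $\ZM$-basis of $\ZM\Irr W_n$.
\end{prop}

\begin{proof}
Let $\lambda=\lamb(C)$ and let $w$ have type $\mu$. The value $\varphi_\lambda(\mu)$ counts the tuples $(A_1,\dots,A_r)$ in the $W_n$-orbit of $(B_1,\dots,B_r)$ such that every $A_k$ is $w$-stable. For such a tuple, the sets $\{|i|~:~i\in A_k\}$ partition $[1,n]$ into non-empty unions of cycles of $|w|$. If $c_k<0$, then $A_k\cap-A_k=\varnothing$, so the cycles in the $k$-th set have negative labels.

Therefore, if $\varphi_\lambda(\mu)\neq0$, then $\mu$ has at least as many parts as $\lambda$, and at least as many negative parts. If both counts agree, the $k$-th set is a single cycle with label $c_k$, and $\mu=\lambda$. So the matrix $\Phi=(\varphi_\lambda(\mu))$ is triangular when $\Bip(n)$ is ordered by the sum of these two counts. For $\mu=\lambda$, a fixed tuple is given by matching the cycles with the parts equal to their labels, and choosing one of the two orbits above each cycle with negative label. Thus
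$$\varphi_\lambda(\lambda)=\prod_c m_c(\lambda)!\ \prod_{c<0}2^{m_c(\lambda)}.$$

Let $P$ be the square integer matrix expressing the $\varphi_\lambda$ in the orthonormal basis $\Irr W_n$. The Gram matrix of the $\varphi_\lambda$ is $P\,{}^tP=\Phi\,\mathrm{diag}(z_\mu^{-1})\,{}^t\Phi$. Hence
$$(\det P)^2=\prod_\lambda\frac{\varphi_\lambda(\lambda)^2}{z_\lambda}
=\prod_{(\lambda,c,j)}2^{-\sgn c}\,\frac{j}{|c|},$$
where the triples satisfy $1\le j\le m_c(\lambda)$. Given a triple, put $c'=-(\sgn c)j$ and $j'=|c|$, and form $\lambda'$ from $\lambda$ by replacing $j$ parts equal to $c$ with $j'$ parts equal to $c'$. The map $(\lambda,c,j)\mapsto(\lambda',c',j')$ is an involution without fixed points, and it inverts the corresponding factor. So $\det P=\pm1$.
\end{proof}

\section{Signed words}

\subsection{Definition}
A {\it word} is a map $f:I_n\to\ZM\setminus\{0\}$ such that $f(-i)=-f(i)$. Its {\it letters} are $f(1),\dots,f(n)$. We write $fw=f\circ w$ for $w\in W_n$, so that $\SG_n$ acts by permuting the letters. A finite $\SG_n$-stable set of words is called {\it symmetric}. Pairs and triples of integers are ordered lexicographically.

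Given a word $f$, there is a unique permutation $w$ of $I_n$ such that
$$i\longmapsto\big(fw(i),\,w(i)\big)\quad\text{is increasing on }I_n.$$
The permutation $i\mapsto-w(-i)$ has the same property, so $w\in W_n$. We denote it by $\sigma(f)$. The word $f\sigma(f)$ is the unique weakly increasing word in $fW_n$, and its letters are positive.

\medskip

\noindent{\it Example.} If $f$ has letters $2,\bar1,1,\bar2,\bar1$, then $\sigma(f)$ sends $1,\dots,5$ to $\bar5,\bar2,3,\bar4,1$.

\medskip

Let $V$ be the $\QM$-vector space with basis $(v_a)_{a\in\ZM\setminus\{0\}}$, equipped with the involution $v_a\mapsto(\sgn a)v_a$. The group $W_n$ acts on $V^{\otimes n}$: the subgroup $\SG_n$ permutes the factors, and $t_j$ applies the involution to the $j$-th factor. If $F$ is symmetric, the tensors $v_f=v_{f(1)}\otimes\dots\otimes v_{f(n)}$ with $f\in F$ span a submodule $M(F)$. We set
$$x(F)=\sum_{f\in F}\sigma(f)\in\ZM W_n,\qquad
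\chi(F)=\text{the character of }M(F).$$
Both are additive on disjoint unions.

\subsection{Products}
The following lemma is the heart of the proof.

\begin{lem}\label{product}
If $F$ and $G$ are symmetric sets, there is a symmetric set $H$ such that
$$x(H)=x(F)\,x(G)\qquad\text{and}\qquad\chi(H)=\chi(F)\,\chi(G).$$
If all letters occurring in $F$ and $G$ are positive, the same holds for $H$.
\end{lem}

\begin{proof}
Choose an integer $N$ such that $|f(i)|<N/2$ for all $f\in F$ and all $i$. For $f\in F$, let $\varepsilon_f$ be the product of the $t_j$ with $f(j)<0$. For $g\in G$, define the word $f\star g=f+Ng\varepsilon_f$. Its letters are
$$f(i)+N\big(\sgn f(i)\big)g(i),\qquad i\in[1,n].$$
The $i$-th letter depends only on $f(i)$ and $g(i)$. It determines both (reduce modulo $N$), and its sign is the product of their signs. So $\star$ is an $\SG_n$-equivariant bijection from $F\times G$ onto a symmetric set $H$, and $v_f\otimes v_g\mapsto v_{f\star g}$ is an isomorphism of $W_n$-modules $M(F)\otimes M(G)\to M(H)$. This proves the assertions on characters and on positivity.

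Now fix $f$, and put $u=\sigma(f)$ and $\pi=\varepsilon_fu$. The words $f\varepsilon_f$ and $(f\varepsilon_f)\pi=fu$ both have positive letters, so $\pi\in\SG_n$. Let $g\in G$ and $w=\sigma(g\pi)$. The pairs $(g\pi w(i),w(i))$ increase with $i$, and the pairs $(fu(j),u(j))$ increase with $j$. Hence the triples
$$\big(g\pi w(i),\ fuw(i),\ uw(i)\big)$$
increase with $i$. Since $(f\star g)uw=Ng\pi w+fuw$ and $|f|<N/2$, this means that $uw$ sorts $f\star g$:
$$\sigma(f\star g)=\sigma(f)\,\sigma(g\pi).$$
As $\pi$ does not depend on $g$ and $G\pi=G$, summing over $g$ gives $\sigma(f)x(G)$. Summing over $f$ then gives $x(H)=x(F)x(G)$.
\end{proof}

\subsection{Two families of symmetric sets}
Let $C=(c_1,\dots,c_r)$ be a signed composition of $n$. Let $F_C$ be the set of words having, for each $k$, exactly $|c_k|$ letters of absolute value $k$, all of them positive if $c_k>0$. Let $O_C\subset F_C$ be the $\SG_n$-orbit in which these letters all equal $(\sgn c_k)k$. Finally, let $\tilde x_C$ be the sum of the $w\in W_n$ which, on each block of $C$, are increasing and have the sign of that block.

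\begin{lem}\label{families}
With this notation:
\begin{itemize}
\item[(a)] $x(F_C)=x_C$ and $\chi(F_C)=\varphi_C$.
\item[(b)] $x(O_C)=\tilde x_C$. For every $\SG_n$-orbit $O$ of words there is a $C$ such that $x(O)=x(O_C)$, $\chi(O)=\chi(O_C)$, and the words in $O$ and in $O_C$ have the same number of negative letters.
\end{itemize}
\end{lem}

\begin{proof}
Let $b$ be a weakly increasing word. By the definition of $\sigma$, the map $w\mapsto bw^{-1}$ is a bijection, with inverse $\sigma$, from the set of $w\in W_n$ which are increasing on each interval $b^{-1}(a)$, $a>0$, onto $bW_n$. The letters of $bw^{-1}$ are the numbers $(\sgn w(i))\,b(i)$, $i\in[1,n]$, in some order. So the number of letters $\bar a$ in $bw^{-1}$ is the number of negative values of $w$ on $b^{-1}(a)$. Taking $b$ equal to $k$ on $J_k$, we get $x(F_C)=x_C$ and $x(O_C)=\tilde x_C$.

For an arbitrary orbit $O$, take for $b$ the weakly increasing word in $OW_n$. List the distinct letters $a_1,\dots,a_r$ of $O$ in the order $\bar1,1,\bar2,2,\dots$. Let $c_k$ be the multiplicity of $a_k$, multiplied by $\sgn a_k$. An increasing function on $b^{-1}(a)$ takes its negative values first, so the bijection above gives $x(O)=\tilde x_C$. Renaming $a_k$ as $(\sgn a_k)k$ preserves signs, so $M(O)\simeq M(O_C)$. This proves (b).

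It remains to compute $\chi(F_C)$. For each $k$ with $c_k<0$, replace $v_k$ and $v_{-k}$ by $v_k+v_{-k}$ and $v_k-v_{-k}$, which are exchanged by the involution. This gives a new basis of $M(F_C)$ made of pure tensors, and $W_n$ permutes it transitively. Consider the tensor whose factors in the block $J_k$ are $v_k$ if $c_k>0$, and $v_k+v_{-k}$ if $c_k<0$. Its stabilizer is $W_C$, so $\chi(F_C)=\varphi_C$.
\end{proof}

\section{The generalized descent algebra}

\subsection{The graph of $\theta_n$}
Let $\Gamma$ be the $\ZM$-span, in the ring $\ZM W_n\times\ZM\Irr W_n$, of the pairs $p(F)=(x(F),\chi(F))$ with $F$ symmetric. It is closed under multiplication by Lemma \ref{product}, and it contains $p(F_{(n)})=(1,1)$.

\begin{prop}\label{graph}
The $x_C$ are linearly independent, and the pairs $(x_C,\varphi_C)$ span $\Gamma$. In other words, $\theta_n$ is well defined and its graph is the ring $\Gamma$.
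\end{prop}

\begin{proof}
By Lemma \ref{families} (b), the $p(O_C)$ span $\Gamma$. The set $F_C$ is the union of $O_C$ and of orbits with fewer negative letters. So the family of the $p(F_C)=(x_C,\varphi_C)$ is obtained from the family of the $p(O_C)$ by a unitriangular integer matrix. It therefore spans $\Gamma$, and it suffices to show that the $\tilde x_C$ are independent.

For $w\in W_n$, let $\Cb(w)$ be the signed composition whose blocks are the maximal intervals of $[1,n]$ on which $w$ is increasing and of constant sign, each block carrying that sign. Let $y_C$ be the sum of the $w$ such that $\Cb(w)=C$. Once the signs of $w(1),\dots,w(n)$ are prescribed, the relative order of the positive values and that of the negative values can be chosen freely. So we can make $w$ increase on each block of $C$ and drop between adjacent blocks of the same sign. Thus the $y_C$ are non-zero, and they have disjoint supports. Now $\tilde x_C=\sum y_{C'}$, summed over the $C'$ obtained from $C$ by merging adjacent blocks of the same sign. This relation is unitriangular with respect to the number of blocks.
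\end{proof}

\noindent{\it Remark.} The proof shows that the $y_C$ also form a $\ZM$-basis of $\Sigma'(W_n)$. This is how $\Sigma'(W_n)$ is identified in \cite{BH} with the algebra of \cite{MR}.

\subsection{Main result}\label{main}
Let $D$ be a signed composition of $n$. We write $C\subset D$ if $W_C\subset W_D$, and $C\equiv_DC'$ if $W_C$ and $W_{C'}$ are conjugate in $W_D$. For $C\subset D$, let $x_C^D$ be the sum of the elements of $X_C\cap W_D$. Let $\Sigma'(W_D)$ be the $\ZM$-span of the $x_C^D$. The theorem of the introduction is the case $D=(n)$ of the following one.

\begin{thm}
For every signed composition $D$ of $n$:
\begin{itemize}
\item[(a)] $\Sigma'(W_D)$ is a subalgebra of $\ZM W_D$, with $\ZM$-basis $(x_C^D)_{C\subset D}$.
\item[(b)] The linear map $\theta_D:\Sigma'(W_D)\to\ZM\Irr W_D$, $x_C^D\mapsto\Ind_{W_C}^{W_D}1$, is a surjective morphism of algebras.
\item[(c)] $\Ker\theta_D=\sum_{C\equiv_DC'}\ZM(x_C^D-x_{C'}^D)$.
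\item[(d)] $\QM\otimes\Ker\theta_D$ is the radical of $\QM\otimes\Sigma'(W_D)$, and the quotient by the radical is a product of copies of $\QM$. In particular the algebra is split and its simple modules have dimension $1$.
\end{itemize}
\end{thm}

\begin{proof}
(a) and (b). For $D=(n)$, these are Propositions \ref{graph} and \ref{basis}.

Let $D=(\bar n)$. Then $C\subset D$ means that all parts of $C$ are negative. In that case $x_C^D=x_{-C}=x(O_{-C})$, and $\Ind_{W_C}^{\SG_n}1$ is the restriction of $\chi(O_{-C})$. So, by Lemma \ref{families} (b), $\Sigma'(W_D)$ is spanned by the $x(F)$ such that $F$ has only positive letters, and $\theta_D$ is $\theta_n$ followed by restriction to $\SG_n$. Lemma \ref{product} now gives (a) and the multiplicativity of $\theta_D$. Every character of $\SG_n$ extends to $W_n$ through $w\mapsto|w|$, and the $\chi(O_C)$ span $\ZM\Irr W_n$. Their restrictions are the permutation characters of $\SG_n$ on the orbits $O_C$, whose stabilizers are Young subgroups. Hence $\theta_D$ is surjective.

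Let $D=(d_1,\dots,d_r)$ be arbitrary. Then $C\subset D$ if and only if $C$ is a concatenation of signed compositions $C_k\subset(d_k)$. In $\ZM W_D=\bigotimes_k\ZM W_{d_k}$ we have $x_C^D=\bigotimes_kx_{C_k}^{(d_k)}$. Moreover $\ZM\Irr W_D=\bigotimes_k\ZM\Irr W_{d_k}$ and $\theta_D=\bigotimes_k\theta_{(d_k)}$. So (a) and (b) follow from the two cases above.

\medskip

(c) Let $K$ be the right-hand side; clearly $K\subset\Ker\theta_D$. Let $R$ be the set of $C\subset D$ such that each $C_k$ is weakly decreasing. Rearranging the parts of each $C_k$ conjugates $S'_C$ within $W_D$ (see \S\ref{compositions}), so
$$\Sigma'(W_D)=K+\sum_{C\in R}\ZM x_C^D.$$
By (b), the $\theta_D(x_C^D)$ with $C\in R$ span $\ZM\Irr W_D$. But $|R|$ is the number of conjugacy classes of $W_D$, which is the rank of this module. These characters are therefore independent, and $\Ker\theta_D=K$. (It also follows that $C\equiv_DC'$ if and only if the sets $S'_C$ and $S'_{C'}$ are conjugate under $W_D$.)

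\medskip

(d) Let $\tau(x)$ be the coefficient of $1$ in $x\in\QM W_D$. Since $\tau(x_C^D)=1$ for all $C\subset D$, the form $\tau$ vanishes on the ideal $\QM\otimes K$. So, if $x\in\QM\otimes K$ and $m\ge1$, the trace $|W_D|\,\tau(x^m)$ of $x^m$ in the regular representation is zero. Hence $x$ is nilpotent, and $\QM\otimes K$ lies in the radical. The quotient by $\QM\otimes K$ is isomorphic to the $\QM$-span of the permutation characters $\theta_D(x_C^D)$, which has dimension $|R|$. It is thus the algebra $\QM^{|R|}$ of all rational-valued class functions on $W_D$. This algebra is semisimple, and (d) follows.
\end{proof}

\section{The case $n=2$}

We illustrate Lemma \ref{product} by computing $x_{1,1}\,x_{\bar2}$. Here $F_{(1,1)}=\{(1,2),(2,1)\}$ and $F_{(\bar2)}=\{(\pm1,\pm1)\}$. With $N=10$, the set $H$ is the union of the orbits of the words
$$(11,12),\qquad(11,\bar8),\qquad(\bar9,12),\qquad(\bar9,\bar8).$$
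The corresponding signed compositions are $(1,1)$, $(\bar1,1)$, $(\bar1,1)$ and $(\bar1,\bar1)$. Therefore
$$x_{1,1}\,x_{\bar2}=\tilde x_{1,1}+2\tilde x_{\bar1,1}+\tilde x_{\bar1,\bar1}
=x_{\bar1,\bar1}+x_{\bar1,1}-x_{1,\bar1}.$$
With $s=s_1$ and $t=t_1$, the first equality reads
$$(1+s)(1+t+st+tst)=(1+s)+2(t+st)+(tst+stst).$$
Applying $\theta_2$ gives $\varphi_{1,1}\,\varphi_{\bar2}=\varphi_{\bar1,\bar1}$, since the last two terms have the same image. The negative coefficients observed in \cite{BH} thus arise only in the passage from the $\tilde x_C$ back to the $x_C$.

\end{document}
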